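\documentclass[12pt]{article}
\usepackage[a4paper,text={170mm,250mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,indentfirst,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\A{\mathbb A}\def\OO{\mathbb O}
\def\PP{\mathcal P}\def\WW{\mathcal W}\def\MM{\mathcal M}\def\NN{\mathcal N}
\def\HH{\mathcal H}\def\VV{\mathcal V}\def\EE{\mathcal E}
\def\sa{\mathsf a}\def\sS{\mathsf s}\def\sL{\mathsf l}\def\sm{\mathsf m}
\def\d{\mathop{}\!\mathrm{d}}\def\st{\mathrm{st}}\def\Re{\operatorname{Re}}

\begin{document}
\title{Universal Dynamics of One-Dimensional Granular Media Equations with Multiplicative Noise}
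\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that one-dimensional granular media equations with quadratic interaction and multiplicative noise are dynamically universal. We modify the classical double-well equation only in an arbitrarily small neighbourhood of the origin. The modified equation has exactly three invariant measures, yet the common boundary of its two basins of attraction carries any prescribed flow on a compact manifold, up to a fast rotation and an arbitrarily small error. In particular, the order-preserving semigroup can have positive topological entropy, and its global attractor can have arbitrarily large dimension. For repulsive interaction, the prescribed dynamics occurs on an attractor, although the invariant measure is unique. In the opposite direction, if $\sup\sigma^2/\inf\sigma^2<3+2\sqrt2$, then Hopf bifurcation is impossible for every confining potential.

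\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60H10, 37L10; secondary 37C65, 35Q84
\end{abstract}

\tableofcontents

\section{Introduction}
McKean-Vlasov SDEs \cite{McK} describe a typical particle of a large population with mean-field interaction. One of the simplest is the granular media equation on the line with interaction potential $W(x)=\frac\theta2x^2$,
\begin{equation}\label{eq:gm}
\d X_t=-V'(X_t)\d t-\theta\big(X_t-\mathbf E[X_t]\big)\d t+\sigma(X_t)\d B_t .
\end{equation}
Here the law of the solution enters through a single number, its mean, and it enters linearly.

For $\theta>0$, a double-well potential and constant $\sigma$, the long-time behaviour is simple. Dawson \cite{Daw} and Tugaut \cite{Tug14} show that there are three invariant measures at small noise. A free energy decreases along solutions, and Tugaut \cite{Tug13} uses it to prove that solutions with regular initial data converge to one of the three. For local convergence near stable invariant measures, see \cite{Cor,FZ,MR}.

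For multiplicative noise the free energy is not available, but the semigroup still preserves the stochastic order. Building on \cite{LQYZ}, Qu-Yao-Zhi \cite{QYZ} recover much of the picture from this property. The invariant measures are totally ordered, and under a local dissipativity condition they are alternately stable and unstable, and are joined by monotone connecting orbits. For the double well, they conjecture that the two basins are separated by an unordered invariant set containing the unstable measure. Their results leave open what solutions do outside the two basins, and hence what the global dynamics of \eqref{eq:gm} can be.

We show that these solutions can do essentially anything.

\begin{theorem}\label{thm:main}
Let $\theta>1$, $\varepsilon>0$ and $p\in\mathbb N$. Let $Z$ be a smooth vector field on a closed manifold $\NN$, with time-one map $\phi_Z$. Then there are even $C^\infty$ functions $V,\sigma$ such that
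\begin{equation}\label{eq:coeff}
\begin{gathered}
V'(x)=x^3-x\ \text{ and $\sigma$ is constant for }|x|\ge\varepsilon,\\
\sup_x|V'(x)-(x^3-x)|<\varepsilon,\qquad 0<\inf\sigma\le\sup\sigma<\varepsilon,
\end{gathered}
\end{equation}
the only zeros of $V'$ are the simple zeros $0,\pm1$, and \eqref{eq:gm} has the following properties.
\begin{enumerate}
\item \textnormal{(Three Invariant Measures)} There are exactly three invariant measures, and they satisfy $\nu_-<_{\st}\nu_0<_{\st}\nu_+$.
\item \textnormal{(Universality)} There is an invariant set $\MM\subset\PP_2(\R)$ which is a $C^p$ submanifold of $L^2(\nu_0)$ diffeomorphic to $\NN\times S^1$. The flow on $\MM$ has a global cross-section $\mathcal C$ with first return map $F$, and
\[
\operatorname{dist}_{C^p}\big(\Theta^{-1}\circ F^m\circ\Theta,\ \phi_Z\big)<\varepsilon
\]
for some integer $m\geq1$ and some $C^p$ diffeomorphism $\Theta\colon\NN\to\mathcal C$.
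\item \textnormal{(Saddle-Point Structure)} An open neighbourhood of $\MM$ in $\{u\in L^2(\nu_0):\int u\d\nu_0=1\}$ is the disjoint union of a $C^1$ hypersurface $\mathcal S\supset\MM$ and two open sets $U_\pm$. For probability measures $\mu$, as $t\to\infty$,
\[
\WW_2(P_t^*\mu,\nu_\pm)\to0\ \text{ if }\mu\in U_\pm,\qquad \WW_2(P_t^*\mu,\MM)\to0\ \text{ if }\mu\in\mathcal S .
\]
\item \textnormal{(Common Basin Boundary)} Every point of $\MM$ lies in the $\WW_2$-boundary of the basin of $\nu_-$ and in that of the basin of $\nu_+$.
\end{enumerate}
\end{theorem}

Thus near $\MM$ there is a separatrix, as conjectured in \cite{QYZ}, but it is not the stable set of $\nu_0$. We do not address the global form of that conjecture.

Time-periodic laws of McKean-Vlasov equations go back to Scheutzow \cite{Sch}; see \cite{CTV,LP} for spiking neurons and for non-gradient systems in $\R^d$. We know of no published example of chaotic dynamics for \eqref{eq:gm}. The prototype of Theorem \ref{thm:main} is Smale's theorem \cite{Sma}, by which any flow occurs on an unordered invariant hypersurface of some competitive or cooperative ODE. Realizing jets on a centre manifold is a method developed for parabolic equations \cite{DP,FP,Pol} and delay equations \cite{FM}. The closest of these works is Fiedler-Pol\'a\v cik \cite{FP}, on reaction-diffusion equations on an interval with one nonlocal term. All these constructions have a nonlinearity at their disposal. In \eqref{eq:gm} the nonlinearity is fixed. Only the two coefficients of a linear diffusion can be chosen, and the mean responds to the drift monotonically.

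Our approach has three ingredients. First, near $\nu_0$ the bulk of the population reacts quickly and with gain larger than one. Transversally to the unstable direction, this turns the attraction into a \emph{negative} feedback on the tails. Second, a short interval in each tail can imitate a cascade of first-order reactions whose rates depend on the mean. Cascades of this kind are familiar from the linear chain trick \cite{Mac}, and the reduction of a parabolic equation to a tridiagonal ODE by concentrated coefficients appears in Fusco \cite{Fus}. Third, the responses of a long cascade \emph{positively} span all odd jets (Lemma \ref{lem:span}). This last fact overcomes the sign restrictions that monotonicity imposes.

Section \ref{sec:results} contains the remaining statements. Section \ref{sec:strings} treats cascades and diffusions on an interval. In Section \ref{sec:jets} we insert these into \eqref{eq:gm} and realize jets. Section \ref{sec:dyn} gives the dynamical consequences and closes with an open question.

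\subsection*{Notations}
\noindent\begin{tabular}{@{}lp{0.8\textwidth}@{}}
$\PP_2(\R)$, $\WW_2$ & The $2$-Wasserstein space and its distance\\
$\le_{\st}$ & The stochastic order, defined by testing against bounded increasing functions\\
$P_t^*\mu$ & The law at time $t$ of the solution of \eqref{eq:gm} with initial law $\mu$\\
$L^2(\nu)$ & Measures in this space are identified with their densities with respect to $\nu$; convergence of probability measures in it implies $\WW_2$-convergence if $\nu$ has a fourth moment
\end{tabular}

\subsection{Assumptions and Main Results}\label{sec:results}
All equations in this paper satisfy the following conditions, taken from \cite{QYZ}.

\begin{assumption}\label{asp}
$V\in C^2(\R)$, $V''$ is bounded below, $V'$ has polynomial growth, and $(x-y)(V'(x)-V'(y))\ge C^{-1}|x-y|^{2+\delta}-C$ for some $C,\delta>0$. The function $\sigma$ is Lipschitz and $0<\inf\sigma\le\sup\sigma<\infty$.
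\end{assumption}

Then \eqref{eq:gm} is well posed in $\PP_2(\R)$ for every $\theta\in\R$ \cite{Wang}. For $\theta>0$ we use three facts from \cite{QYZ}.
\begin{itemize}
\item[(F1)] There is a compact global attractor, and all orbits are relatively compact in $\PP_2(\R)$ (Propositions 3.2 and 3.6 there).
\item[(F2)] The number of invariant measures is at most the number of sign changes of $V'$ (Proposition 4.3 there).
\item[(F3)] Replace $\mathbf E[X_t]$ in \eqref{eq:gm} by a prescribed continuous function. Ordered functions and ordered initial laws give ordered laws at all later times. For a constant function, the law converges in $\WW_2$ to the unique invariant measure of the resulting diffusion (Lemmas 4.5 and 3.7 there).
\end{itemize}

\begin{corollary}\label{cor}
Let $\theta>1$. Among the double-well equations satisfying \eqref{eq:coeff} and having exactly three invariant measures, there are equations with each of the following properties.
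\begin{enumerate}
\item \textnormal{(Chaos)} The semigroup has positive topological entropy on its global attractor.
\item \textnormal{(Large Attractors)} The dimension of the global attractor exceeds any given number.
\item \textnormal{(No Free Energy)} No continuous function on the global attractor decreases strictly along all non-stationary orbits.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\theta\ge27(9+\sqrt{17})/128$ and small $\varepsilon$, our examples satisfy the hypotheses of \cite[Theorem 1.4]{QYZ}. Indeed, the functions $g_{\pm1}$ in the proof of \cite[Theorem 1.6]{QYZ} still give local dissipativity after being lowered by $2\varepsilon(1+\varepsilon)$. So the phase diagram found there coexists with arbitrary dynamics.
\end{remark}

If the interaction is repulsive, the prescribed dynamics becomes attracting.

\begin{theorem}[Repulsive interaction]\label{thm:rep}
Let $\theta<0$ and $\kappa>0$, and let $\varepsilon,p,\NN,Z$ be as in Theorem \ref{thm:main}. There are even $C^\infty$ functions $V,\sigma$ satisfying \eqref{eq:coeff} with $x^3+(\kappa-\theta)x$ in place of $x^3-x$, with $V'$ vanishing only at $0$, such that
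\begin{enumerate}
\item \eqref{eq:gm} has a unique invariant measure $\nu_0$;
\item statement \textnormal{(ii)} of Theorem \ref{thm:main} holds;
\item $\WW_2(P_t^*\mu,\MM)\to0$ for all probability measures $\mu$ in an $L^2(\nu_0)$-neighbourhood of $\MM$.
\end{enumerate}
\end{theorem}

In these examples $\sigma$ is small, but $\sup\sigma/\inf\sigma$ is large. A construction based at an invariant measure cannot avoid a definite contrast.

\begin{theorem}[Moderate contrast]\label{thm:contrast}
Suppose Assumption \ref{asp} holds, $\theta>0$ and $\sup\sigma^2/\inf\sigma^2<3+2\sqrt2$. Then the linearization of \eqref{eq:gm} in $L^2(\nu)$ at any invariant measure $\nu$ has at most one eigenvalue with $\Re\lambda\ge0$, counted with multiplicity, and this eigenvalue is real.
\end{theorem}

\section{Cascades and Strings}\label{sec:strings}
In this section we construct a family of diffusions on a bounded interval whose response to small periodic forcing can be adjusted freely up to a given order. We first do this for a finite cascade, and then reproduce the cascade by a diffusion.

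\subsection{Positive spanning property of cascades}
Fix integers $n,k\ge1$. For $z=(z_0,\dots,z_n)\in\C^{n+1}$, set
\[
\omega_j=2j+1,\qquad f_0(z)=(i\omega_jz_j)_{j=0}^n,\qquad H(z)=\sum_{j=0}^n(z_j+\bar z_j).
\]
Let $\A$ be the algebra of real polynomials on $\C^{n+1}\cong\R^{2n+2}$ modulo terms of degree greater than $k$. The odd part of $P\in\A$ is $P^o(z)=\frac12(P(z)-P(-z))$, and $\OO\subset\A$ is the space of odd elements.

A polynomial vector field $f$ with $f(0)=0$ acts on $\A$ as a derivation $\partial_f$. We write $\partial=\partial_{f_0}$ and $R=(1+\partial)^{-1}$. Each monomial in $z,\bar z$ is an eigenvector of $\partial$ with eigenvalue in $i\mathbb Z$. Since all $\omega_j$ are odd, this eigenvalue is nonzero if the degree is odd.

The \emph{cascade} with sensitivities $a_1,a_2,\ldots\ge0$ is the sequence in $\A$ given by
\begin{equation}\label{eq:cascade}
u_0=1,\qquad (1+\partial)u_j=e^{a_jH}u_{j-1}.
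\end{equation}
It is the Taylor expansion of the periodic response of $\dot u_j=e^{a_jh(t)}u_{j-1}-u_j$ to the input $h(t)=H(z(t))$, where $\dot z=f_0(z)$.

We use the following theorem of Poincar\'e and P\'olya \cite[Theorem 56]{HLP}: \emph{if a monic real polynomial $Q$ is positive on $[0,\infty)$, then all coefficients of $(1+t)^lQ(t)$ are positive for large $l$.}

\begin{lemma}\label{lem:span}
There are sensitivities $a_1,\dots,a_N\ge0$, weights $w_1^*,\dots,w_N^*\ge0$ and a set $J\subset\{1,\dots,N\}$ such that $\{u_j^o\}_{j\in J}$ is a basis of $\OO$, $w_j^*>0$ for $j\in J$, and $\sum_{j=1}^Nw_j^*u_j^o=0$.
\end{lemma}

\begin{proof}
Let $u\in\A$ have constant term $1$, and let $\mathcal I$ be the linear span of all its continuations
\[
Re^{b_lH}\cdots Re^{b_1H}u,\qquad l\ge1,\quad b_1,\dots,b_l\ge0 .
\]
We claim that $\mathcal I=\A$. The space $\mathcal I$ is invariant under $Re^{bH}$ for all $b\ge0$, and in particular under $R$. It is finite-dimensional, so it is invariant under $R^{-1}=1+\partial$, and hence under $\partial$ and $e^{bH}$. Differentiating at $b=0$ shows that it is invariant under multiplication by $H$. The commutator of $\partial$ with multiplication by $P$ is multiplication by $\partial P$. Thus $\mathcal I$ is invariant under multiplication by every $\partial^lH$. These span all linear forms, because the numbers $\pm i\omega_j$ are distinct. So $\mathcal I$ is an ideal. It contains the invertible element $Ru$, and the claim follows.

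The eigenvalues of $R$ on $\OO$ are not real, so its characteristic polynomial is positive on $\R$. By the Poincar\'e-P\'olya theorem, there are $\Pi_0,\dots,\Pi_d>0$ with $\sum_{i=0}^d\Pi_iR^i=0$ on $\OO$.

Now repeat the following step $\dim\OO$ times. By the claim, we can extend the cascade built so far until its last element $u_j$ has an odd part outside the span of $\{u_i^o:i\in J\}$. Add $j$ to $J$ and append $d$ stages of sensitivity zero, so that $u_{j+i}=R^iu_j$. Give the stages $j,\dots,j+d$ the weights $\Pi_0,\dots,\Pi_d$, and give the other new stages weight zero. Each step contributes $\sum_i\Pi_iR^iu_j^o=0$ to the sum.
\end{proof}

Apply the Poincar\'e-P\'olya theorem also to $\prod_j((t-1)^2+\omega_j^2)$, and put $t=1+\lambda$. This gives $N_0$ and $c_1,\dots,c_{N_0}>0$ such that
\begin{equation}\label{eq:Kstar}
K_*(\lambda):=\sum_{j=1}^{N_0}\frac{c_j}{(1+\lambda)^j}\quad\text{satisfies}\quad 1+K_*(\lambda)=\frac{(\lambda+2)^{N_0-2n-2}}{(\lambda+1)^{N_0}}\prod_{j=0}^n(\lambda^2+\omega_j^2).
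\end{equation}
Let $\Omega$ be the union of $\{\Re\lambda\ge0\}$ and the closed discs of radius $1/2$ centred at the points $\pm i\omega_j$. Let $c_*>0$ be the infimum of $|1+K_*|$ over $\Omega$ with the open discs removed.

\subsection{Strings}
A \emph{string} is a quadruple $(\sa,\sS,\sL,\sm)$ of continuous non-negative functions of $\tau\in[0,T]$. We attach to it two boundary value problems. The first has values in $\A$ and the second in $\C$:
\begin{align}
u'&=\sa Hu-\sS\,\partial q,& q'&=-\sm u,& u(0)&=1,\quad q(T)=0;\label{eq:bvp}\\
v'&=\sa-\lambda\sS q,& q'&=-\sm v,& v(0)&=0,\quad q(T)=0.\label{eq:bvplin}
\end{align}
Let $\Gamma\in\A$ and $K(\lambda)\in\C$ be the values of $\int_0^T\sL q\d\tau$ for \eqref{eq:bvp} and \eqref{eq:bvplin} respectively, and set
\[
\Phi=H+\Gamma^o\in\OO .
\]
When the four functions are smooth and positive and $\sa\sL=\sS\sm$, the problem \eqref{eq:bvp} is the Fokker-Planck equation of a forced diffusion (see Section \ref{sec:jets}). Then $\sm$ and $\sS$ are its speed and scale densities, $\sL$ is the length element, and $q$ is the mass to the right of $\tau$. The equation $\Phi=0$ will express self-consistency.

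\begin{lemma}\label{lem:bvp}
Problem \eqref{eq:bvp}, and problem \eqref{eq:bvplin} for $\lambda\notin(-\infty,0)$, have unique solutions for arbitrary boundary values at $0$ and $T$. The solutions depend continuously on $\lambda$, on the boundary values, and on the string in the supremum norm.
\end{lemma}

\begin{proof}
For a solution of the homogeneous version of \eqref{eq:bvplin}, integrating $(\bar vq)'$ gives $\bar\lambda\int\sS|q|^2+\int\sm|v|^2=0$. Hence $\sm v=0$, so $q=0$ and then $v=0$. Problem \eqref{eq:bvp} is triangular with respect to the degree, and each monomial gives a problem of this type with $\lambda\in i\mathbb Z$. Existence and continuity now follow from those of the fundamental matrix.
\end{proof}

\begin{proposition}\label{prop:string}
There are a closed ball $\Xi\subset\R^J$ centred at $0$, a linear isomorphism $E\colon\R^J\to\OO$, and strings $(\sa,\sS,\sL_\xi,\sm)$, $\xi\in\Xi$, with the following properties.
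\begin{enumerate}
\item The four functions are smooth and have pairwise disjoint supports in $(0,T)$. The function $\sL_\xi$ is affine in $\xi$, $\frac12\sL_0\le\sL_\xi\le2\sL_0$, and $\int_0^T\sL_\xi$ does not depend on $\xi$.
\item For all $\xi\in\Xi$,
\begin{equation}\label{eq:tuned}
\xi-E^{-1}\Phi_\xi\in\operatorname{int}\Xi,\qquad \sup_\Omega|K_\xi-K_*|\le c_*/2 .
\end{equation}
\item There are functions $\varphi_\xi$ with $\varphi_\xi(0)=0$ and $|\varphi_\xi'|\le C\sS$, such that $\varphi_\xi(\tau)=\int_0^\tau\sL_\xi$ on the support of $\sm$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: a cascade.} Take $a_j,w^*,J$ from Lemma \ref{lem:span}, and let $\Xi$ have radius $\frac12\min_{j\in J}w_j^*$. Regard $\R^J$ as a subspace of $\R^N$. For small $\alpha,\delta>0$, consider the cascade with $N_0+N$ stages and
\[
\text{sensitivities }(\alpha,0,\dots,0,\,a_1,\dots,a_N),\qquad
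\text{weights }\big(c_1/\alpha,\dots,c_{N_0}/\alpha,\ \delta(w^*+\xi)\big).
\]
Denote its sensitivities, weights and elements by $\hat a_j$, $w_j$ and $\hat u_j$. Its outputs are
\[
\Gamma=\sum_jw_j\hat u_j,\qquad K(\lambda)=\sum_jw_j\sum_{i\le j}\hat a_i(1+\lambda)^{i-j-1}.
\]
The first $N_0$ stages contribute exactly $K_*$ to $K$. Since $K_*(\pm i\omega_j)=-1$, their contribution to $\Gamma^o$ is
\[
\alpha^{-1}K_*(\partial)\sinh(\alpha H)=-H+O(\alpha^2).
\]
The other stages contribute $O(\delta)$ to $K$, uniformly on $\Omega$. Since $\hat u_{N_0}=1+O(\alpha)$, they contribute $E\xi+O(\alpha)$ to $\Gamma^o$, where $E\xi:=\delta\sum_{j\in J}\xi_ju_j^o$ and the $u_j$ are those of Lemma \ref{lem:span}. Thus $\Phi_\xi=E\xi+O(\alpha)$. We fix $\delta$ and then $\alpha$ so that \eqref{eq:tuned} holds for the cascade, with $c_*/4$ in place of $c_*/2$.

\textbf{Step 2: a string.} Let $\varrho>0$. The string consists of $N_0+N$ consecutive groups of four disjoint bumps, each a multiple of a fixed smooth profile. In the $j$-th group, from left to right, the bumps belong to $\sa,\sS,\sL_\xi,\sm$ and have integrals
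\[
\hat a_j,\qquad\varrho^{-j},\qquad w_j\varrho^{-j},\qquad\varrho^j .
\]
At the far right we add one more bump of $\sL_\xi$. There $q=0$, so it does not affect $\Gamma$ or $K$. We choose its integral large and affine in $\xi$, so that (i) holds. For (iii), take $\varphi_\xi'=w_j\sS$ on the $j$-th group.

Let $\hat u_j$ now be the value of $u$ on the $j$-th bump of $\sm$, and let $\varrho^jq_j$ be the value of $q$ just before that bump. Integrating \eqref{eq:bvp} bump by bump gives
\[
\partial q_j=e^{\hat a_jH}\hat u_{j-1}-\hat u_j,\qquad \hat u_j=q_j-\varrho q_{j+1},\qquad\Gamma=\sum_jw_jq_j,
\]
with $\hat u_0=1$ and $q_{N_0+N+1}=0$. At $\varrho=0$ this finite linear system is the cascade of Step 1, and it is invertible. Similarly,
\[
K(\lambda)=w\cdot\big(\lambda+(I-S)(I-\varrho S^{\top})\big)^{-1}\hat a ,
\]
where $S$ is the nilpotent shift matrix. As $\varrho\to0$, this converges uniformly on $\Omega$ to the function $K$ of Step 1. A small $\varrho$ therefore gives (ii).
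\end{proof}

We next make the string positive. For $\iota>0$, put $U=\iota^{-1}\sqrt{(\sa+\iota)(\sL_0+\iota)}$ and
\begin{equation}\label{eq:smooth}
\sS^\iota=(\sS+\iota)U,\quad\sm^\iota=(\sm+\iota)U,\quad
\sL_\xi^\iota=\frac{\sL_\xi+\iota}{\iota}\sqrt{(\sS+\iota)(\sm+\iota)},\quad
\sa_\xi^\iota=\frac{\sS^\iota\sm^\iota}{\sL^\iota_\xi}.
\end{equation}
These functions are smooth and positive, and all four equal $\iota$ near $0$ and $T$. Examining each of the four disjoint supports in turn shows that they converge to $\sS,\sm,\sL_\xi,\sa$ as $\iota\to0$, uniformly in $\tau$ and $\xi$. Moreover, $\sS^\iota\ge\sS$, and $\sS^\iota$, $\sm^\iota$ and $\ell:=\int_0^T\sL_\xi^\iota$ do not depend on $\xi$.

Denote the outputs of this string by $\Gamma_\xi^\iota,\Phi_\xi^\iota,K_\xi^\iota$. By Lemma \ref{lem:bvp}, $\Phi_\xi^\iota\to\Phi_\xi$ and $K_\xi^\iota\to K_\xi$ as $\iota\to0$, uniformly for $\xi\in\Xi$ and $\lambda$ in compact subsets of $\Omega$.

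\section{Realization of Jets}\label{sec:jets}
In this section we insert the string \eqref{eq:smooth} into both tails of a narrow well. We show that the resulting equation realizes every odd $k$-jet close to $f_0$ (Proposition \ref{prop:jets}).

The two signs of $\theta$ are treated together. Set $\kappa=\theta-1$ in the attractive case, and in both cases set
\[
g=\theta/\kappa,\qquad\gamma=\frac{g-1}{2g}.
\]
Then $g>1$ or $g<0$, so $\gamma>0$.

\subsection{Construction of the coefficients}
For large $r$, define $y_r>0$ by $r^{3/2}(2\pi)^{-1/2}e^{-ry_r^2/2}=\gamma$. Then $y_r\to0$ and $ry_r\to\infty$ as $r\to\infty$. Parametrize $I_r=[y_r,y_r+\ell]$ by
\[
y=y_r+x_\xi(\tau),\qquad x_\xi(\tau)=\int_0^\tau\sL_\xi^\iota .
\]
We define an even function $D$ and an odd function $b$ by
\begin{align*}
D&=\sL_\xi^\iota/\sa_\xi^\iota,& b&=\frac1{\sm^\iota}\frac{\d}{\d\tau}\frac{\sm^\iota}{\sa_\xi^\iota}&&\text{on }I_r,\\
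D&=1,& b&=-\chi_r(y)(ry+y^3)&&\text{on }[0,\infty)\setminus I_r .
\end{align*}
Here $\chi_r$ is smooth with values in $[0,1]$. It vanishes on $I_r$, and it equals $1$ outside $I_r$ and two adjacent \emph{layers} of width $r^{-2}$. Both $D$ and $b$ are smooth. Consider the equation
\begin{equation}\label{eq:Y}
\d Y_t=\big(b(Y_t)+h_t\big)\d t+\sqrt{2D(Y_t)}\d B_t,\qquad h_t=gr\,\mathbf E[Y_t].
\end{equation}
With $L=\sqrt{\kappa/r}$, the process $X_t=LY_{\kappa t/r}$ solves \eqref{eq:gm} for
\begin{equation}\label{eq:Vsigma}
V'(Ly)=-\frac{\kappa L}r\big(gry+b(y)\big),\qquad\sigma^2(Ly)=2(\kappa/r)^2D(y).
\end{equation}

\begin{lemma}\label{lem:coeff}
Fix $\iota$. For large $r$ and all $\xi\in\Xi$, the functions \eqref{eq:Vsigma} have the properties required of $V$ and $\sigma$ in Theorem \ref{thm:main}, respectively Theorem \ref{thm:rep}, and they satisfy Assumption \ref{asp}.
\end{lemma}

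\begin{proof}
Outside $\pm I_r$ and the layers, \eqref{eq:Vsigma} gives $V'(x)=x^3+(\kappa-\theta)x$ and a constant $\sigma$. The exceptional set lies in $|x|\le L(\ell+1)$, and the change in $V'$ there is $O(L)$. Also $\sup\sigma=O(1/r)$.

On the exceptional set, $gry+b(y)$ has the sign of $gy$. On $I_r$ this holds because $b$ is bounded and $ry_r\to\infty$. On the layers it is clear if $g<0$, and it follows from $(g-1)r>y^2$ if $g>1$. Hence $V'(x)$ has the sign of $-\theta x$ there, and no new zero is created.
\end{proof}

From now on we work with \eqref{eq:Y}. Let $\nu$ be the probability measure with density $\nu(y)\propto D^{-1}\exp\int_0^yb/D$. It is even, so it is an invariant measure of \eqref{eq:Y}; it corresponds to $\nu_0$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\nu)$, and let $\HH$ be the subspace of functions with mean zero. Define
\[
\EE(v,\varphi)=\int Dv'\varphi'\d\nu,\quad\langle Bu,\varphi\rangle=\int u\varphi'\d\nu,\quad h(v)=gr\langle y,v\rangle,\quad\Sigma(y)=\int_0^y\frac1D .
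\]
Let $A$ be the self-adjoint operator on $\HH$ associated with $\EE$, and let $\VV$ be its form domain. Then $B\colon L^2(\nu)\to\VV^*$ is bounded and $B1=A\Sigma$. The Fokker-Planck equation for the law $(1+v)\nu$ reads
\begin{equation}\label{eq:v}
\dot v=-Av+h(v)B(1+v).
\end{equation}
If $1+v(0)\ge0$, then $1+v(t)\ge0$ by the maximum principle. In that case $(1+v(t))\nu$ is the law of $Y_t$, by the superposition principle \cite{Tre} and uniqueness for \eqref{eq:Y}.

We have $\nu(y_r+\ell)=\nu(y_r)$, and on $I_r$,
\begin{equation}\label{eq:onI}
\d\nu=\nu(y_r)\,\sm^\iota\d\tau,\qquad Dv'\varphi'\d\nu=\nu(y_r)\frac{v_\tau\varphi_\tau}{\sS^\iota}\d\tau .
\end{equation}
Therefore, if we use $\tau$ as the coordinate on $\pm I_r$, then $\HH$, $\VV$ and $A$ do not depend on $\xi$, while $B$ and $h$ depend smoothly on $\xi$.

\subsection{The narrow-well limit}
In this subsection, constants may depend on $\iota$ but not on $r$ or $\xi$, and limits are uniform in $\xi$. Put $\beta(y)=b(y)+ry$.

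On $[-y_r,y_r]$, the density $\nu$ is proportional to $e^{-ry^2/2}(1+o(1))$. It changes by a factor $1+o(1)$ across each layer, and beyond the outer layer $\nu'/\nu=-(ry+y^3)$. Together with \eqref{eq:onI} and the choice of $y_r$, this gives, as $r\to\infty$,
\begin{equation}\label{eq:asym}
\begin{gathered}
r\nu(y_r)\to\gamma,\qquad\nu([-y_r,y_r])\to1,\qquad r\int_{-y_r}^{y_r}y^2\d\nu\to1,\\
r\int_{y_r+\ell}^\infty(1+y^6)\d\nu\to0,\qquad\frac1r\int_{|y|\notin I_r}\beta^2\d\nu\to0 .
\end{gathered}
\end{equation}
For the last limit, note that $\beta=-y^3$ outside $\pm I_r$ and the layers, while $\beta^2\nu=O(r)$ on the layers. In particular, $r\|\Sigma\|^2\le C$.

The ratio $\nu([y,\infty))/(D\nu)(y)$ is at most $C$ on $[0,\ell+1]$ and at most $y^{-3}$ beyond. By the Cauchy-Schwarz inequality and Fubini's theorem,
\begin{equation}\label{eq:poinc}
\int|v-v(0)|^2\d\nu\le2\EE(v,v)\int_0^\infty\frac{\nu([y,\infty))}{D(y)\nu(y)}\d y\le C\EE(v,v).
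\end{equation}
The same pointwise bound and dominated convergence show that $\VV\subset\HH$ is compact. By \eqref{eq:poinc} and self-adjointness, $(\lambda+A)^{-1}\colon\VV^*\to\VV$ is bounded uniformly in $r$ for $\lambda$ in compact subsets of $\Omega$.

Let $f$ be an odd polynomial vector field of degree at most $k$ close to $f_0$. Then $\partial_f+A$ is invertible. So the equation
\begin{equation}\label{eq:formal}
(\partial_f+A)v=HB(1+v)
\end{equation}
can be solved degree by degree. It has a unique solution $v\in\VV\otimes\A$, which has no constant term and is continuous in $(\xi,f)$. By uniqueness, $v$ is unchanged under $(z,y)\mapsto(-z,-y)$. Hence
\[
\widehat\Phi_\xi(f):=H-\frac{\partial_fH}{(g-1)r}+\frac g{g-1}\langle\beta,v\rangle
\]
belongs to $\OO$. For $\lambda\in\Omega$ we also set
\[
\widehat K_\xi(\lambda)=\frac g{g-1}\big\langle\beta,(\lambda+A)^{-1}A\Sigma\big\rangle,\qquad
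\Delta_\xi(\lambda)=1-\frac\lambda{(g-1)r}+\widehat K_\xi(\lambda).
\]
Since $Ay=-b=ry-\beta$, testing \eqref{eq:formal} against $y$ gives $(r+\partial_f)\langle y,v\rangle=H+\langle\beta,v\rangle$. This and the analogous computation for $(\lambda+A)^{-1}A\Sigma$ yield
\begin{equation}\label{eq:ident}
\begin{aligned}
(r+\partial_f)\big(H-h(v)\big)&=(1-g)r\,\widehat\Phi_\xi(f),\\
(r+\lambda)\big(1-h((\lambda+A)^{-1}A\Sigma)\big)&=(1-g)r\,\Delta_\xi(\lambda).
\end{aligned}
\end{equation}
The linearization $\mathcal L_\xi=-A+h(\cdot)A\Sigma$ of \eqref{eq:v} is a rank-one perturbation of $-A$. By \eqref{eq:ident}, its eigenvalues in $\Omega$ are the zeros of $\Delta_\xi$, with the same multiplicities.

\begin{lemma}\label{lem:limit}
Fix $\iota$. As $r\to\infty$, we have $\widehat\Phi_\xi(f_0)\to\Phi_\xi^\iota$, and $\widehat K_\xi\to K_\xi^\iota$ uniformly on compact subsets of $\Omega$.
\end{lemma}

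\begin{proof}
Let $v$ solve \eqref{eq:formal} with $f=f_0$. All estimates below are meant coefficientwise. The function $\tilde v=v-H\Sigma$ satisfies
\[
(\partial+A)\tilde v=-(\partial H)\Sigma+HBv .
\]
Since $r\|\Sigma\|^2\le C$ and $\|Bw\|_{\VV^*}\le C\|w\|$, induction on the degree gives
\begin{equation}\label{eq:apriori}
r\|v\|^2+r\|\tilde v\|^2+r\EE(\tilde v,\tilde v)\le C .
\end{equation}
On $[-y_r,y_r]$ we have $r\nu\ge1/C$, so the oscillation of $\tilde v$ there is at most $C\sqrt{y_r}$. This interval carries almost all the mass and $\|\tilde v\|\to0$, so $\tilde v(y_r)\to0$. As $\Sigma(y_r)=y_r$, we get $v(y_r)\to0$.

Put $u=1+v$ and $q(y)=\nu(y_r)^{-1}\int_y^\infty u\d\nu$. By \eqref{eq:asym}, \eqref{eq:apriori} and the Cauchy-Schwarz inequality, $q(y_r+\ell)\to0$. Integrating \eqref{eq:formal} from $y$ to $\infty$ gives
\[
D\nu u'=H\nu u-\nu(y_r)\,\partial q .
\]
In the coordinate $\tau$ on $I_r$, the pair $(u,q)$ therefore solves the differential equations in \eqref{eq:bvp} for the string \eqref{eq:smooth}. Its boundary values are $u(0)=1+o(1)$ and $q(T)=o(1)$. By Lemma \ref{lem:bvp}, it converges uniformly to the solution of \eqref{eq:bvp}. Since $\beta/r=x_\xi(\tau)+o(1)$ on $I_r$, integration by parts gives
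\[
\int_{I_r}\beta u\d\nu=r\nu(y_r)\int_0^T\big(x_\xi+o(1)\big)u\,\sm^\iota\d\tau\to\gamma\,\Gamma_\xi^\iota .
\]
By symmetry, the integral over $-I_r$ tends to $-\gamma\,\Gamma_\xi^\iota(-z)$. The set $\{|y|\notin I_r\}$ contributes $o(1)$ to $\langle\beta,v\rangle$, by \eqref{eq:asym} and \eqref{eq:apriori}. As $\beta$ is odd, we obtain $\langle\beta,v\rangle\to2\gamma(\Gamma_\xi^\iota)^o$. The first claim follows from $2\gamma g/(g-1)=1$.

For the second claim, apply the same argument to the odd function $v=(\lambda+A)^{-1}A\Sigma$. Now $\tilde v=v-\Sigma=-\lambda(\lambda+A)^{-1}\Sigma$, the tail mass $q$ is formed with $v$ in place of $u$, and the limit problem is \eqref{eq:bvplin}.
\end{proof}

We also have to exclude unwanted eigenvalues of large modulus.

\begin{lemma}\label{lem:high}
There is $\Lambda>\omega_n+1$ with the following property. For all small $\iota$, and then all large $r$, we have $|\widehat K_\xi(\lambda)|\le1/2$ whenever $\xi\in\Xi$, $\Re\lambda\ge0$ and $|\lambda|\ge\Lambda$.
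\end{lemma}

\begin{proof}
Let $\varphi$ be the odd continuous function that vanishes on $[0,y_r]$, equals $\varphi_\xi(\tau)$ on $I_r$, and is constant beyond $I_r$. For $a\ge0$ and $\Re\lambda\ge0$, we have $a/|\lambda+a|\le1$ and $\sqrt a/|\lambda+a|\le|\lambda|^{-1/2}$. Writing $\beta=r(\beta/r-\varphi)+r\varphi$, we obtain from the spectral theorem
\[
\big|\langle\beta,(\lambda+A)^{-1}A\Sigma\rangle\big|\le\sqrt r\|\Sigma\|\Big(\sqrt r\|\beta/r-\varphi\|+\sqrt{r\EE(\varphi,\varphi)/|\lambda|}\Big).
\]
By \eqref{eq:onI} and \eqref{eq:asym}, as $r\to\infty$,
\begin{gather*}
r\|\Sigma\|^2\to1+2\gamma\int_0^T\Big(\int_0^\tau\sa_\xi^\iota\Big)^2\sm^\iota\d\tau,\qquad
r\EE(\varphi,\varphi)\to2\gamma\int_0^T\frac{(\varphi_\xi')^2}{\sS^\iota}\d\tau,\\
r\|\beta/r-\varphi\|^2\to2\gamma\int_0^T(x_\xi-\varphi_\xi)^2\sm^\iota\d\tau .
\end{gather*}
As $\iota\to0$, the first two limits stay bounded and the third tends to $0$. This follows from Proposition \ref{prop:string} (iii) and $\sS^\iota\ge\sS$.
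\end{proof}

\subsection{Prescribing the jet}
\begin{proposition}\label{prop:jets}
One can fix $\iota$ and an arbitrarily large $r$ so that the following holds. Let $f_m\to f_0$ be odd polynomial vector fields of degree at most $k$. Along a subsequence, there are $\xi_m\to\xi_\infty\in\operatorname{int}\Xi$ and $v_m\to v_\infty$ in $\VV\otimes\A$, without constant terms, such that
\begin{enumerate}
\item $h(v_m)=H$ and $\partial_{f_m}v_m=-Av_m+h(v_m)B(1+v_m)$ for the parameter $\xi_m$;
\item the spectrum of $\mathcal L_{\xi_\infty}$ in $\{\Re\lambda\ge0\}$ consists of the simple eigenvalues $\pm i\omega_j$ and, if $g>1$, one simple eigenvalue $\lambda_+>0$;
\item $\Delta_\xi(0)>0$ for all $\xi\in\Xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma \ref{lem:high}, then $\iota$ small, and then $r$ large. By \eqref{eq:tuned} and Lemma \ref{lem:limit}, we may assume that for all $\xi\in\Xi$,
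\begin{equation}\label{eq:final}
\xi-E^{-1}\widehat\Phi_\xi(f_0)\in\operatorname{int}\Xi,\qquad|\Delta_\xi-(1+K_*)|<c_*\ \text{ on }\Omega\cap\{|\lambda|\le\Lambda\}.
\end{equation}
The second inequality at $\lambda=0$ gives (iii).

For large $m$, the map $\xi\mapsto\xi-E^{-1}\widehat\Phi_\xi(f_m)$ sends $\Xi$ into itself. Brouwer's theorem gives $\xi_m$ with $\widehat\Phi_{\xi_m}(f_m)=0$. Let $v_m$ be the corresponding solution of \eqref{eq:formal}. Then (i) follows from \eqref{eq:ident}. Along a subsequence $\xi_m\to\xi_\infty$, and $\widehat\Phi_{\xi_\infty}(f_0)=0$. By \eqref{eq:final}, $\xi_\infty$ is an interior point.

The linear terms of $\widehat\Phi_{\xi_\infty}(f_0)=0$ say that $\Delta_{\xi_\infty}(\pm i\omega_j)=0$. By \eqref{eq:Kstar}, \eqref{eq:final} and Rouch\'e's theorem, these zeros are simple, and there are no others in $\Omega\cap\{|\lambda|\le\Lambda\}$.

Finally, consider $\{\Re\lambda\ge0,\ \Lambda\le|\lambda|\le\Lambda'\}$ with $\Lambda'$ very large. On its boundary, $|1-\lambda/((g-1)r)|>1/2$ if $r$ is large. By Lemma \ref{lem:high} and Rouch\'e's theorem, $\Delta_{\xi_\infty}$ has one zero in this region if $g>1$, and none if $g<0$. A single zero is real, by conjugation symmetry.
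\end{proof}

\section{Dynamics on the Basin Boundary}\label{sec:dyn}
We now pass from jets to dynamics. Section \ref{sec:M} constructs $\MM$. Section \ref{sec:escape} uses the stochastic order to follow the solutions that leave it, and Section \ref{sec:proofs} completes the proofs.

\subsection{Invariant manifolds}\label{sec:M}
Equation \eqref{eq:v} is a semilinear parabolic equation in $\VV^*$ with phase space $\HH$. Its linear part is sectorial with compact resolvent, and its nonlinearity $\HH\to\VV^*$ is quadratic and smooth in $\xi$. We use two standard results.

\medskip\noindent
\textbf{(CM)} (\cite[Chapter 6]{Hen}, \cite{VI,CLL}.) Suppose Proposition \ref{prop:jets} (ii) holds, and fix an order of smoothness. In a fixed ball about $0$ in $\HH$, and for $\xi$ near $\xi_\infty$, there are locally invariant manifolds $W_\xi^c\subset W_\xi^{cs}$ through $0$ with the following properties.
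\begin{itemize}
\item $W_\xi^c$ is a graph over the spectral subspace of the eigenvalues near the $\pm i\omega_j$, and is tangent to it. The graph and the reduced vector field have the chosen smoothness, with bounds uniform in $\xi$. The Taylor polynomial of the graph is the unique formal solution of the invariance equation with this tangent space.
\item If $g<0$, then $W_\xi^{cs}$ is the whole ball. If $g>1$, it is a $C^1$ graph over the spectral complement of the unstable eigenvector, is tangent to that complement at $0$, and depends continuously on $\xi$ in $C^1$.
\item A compact invariant set that is asymptotically stable in $W_\xi^c$ is asymptotically stable in $W_\xi^{cs}$.
\end{itemize}

\noindent
\textbf{(NH)} (\cite[Theorem 4.1]{HPS}.) Let a closed submanifold be invariant and $p$-normally attracting for a $C^p$ diffeomorphism. Then it has a neighbourhood in which the maximal invariant set of every $C^p$-close diffeomorphism is an asymptotically stable $C^p$ submanifold, $C^p$-close to the original one.

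\begin{proposition}\label{prop:M}
For suitable $n,k$, and $\iota,r$ as in Proposition \ref{prop:jets}, there are parameters $\xi_m\to\xi_\infty$ and invariant manifolds $\MM_m\subset W_{\xi_m}^c$ which shrink to $0$ in $\HH$. For large $m$, the manifold $\MM_m$ satisfies Theorem \ref{thm:main} \textnormal{(ii)} and is asymptotically stable in $W_{\xi_m}^{cs}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the target jet.} Embed $\NN$ in some $\C^n$. Using a tubular neighbourhood, extend $Z$ to a smooth vector field $\tilde Z$ that contracts the normal directions at a large rate $C_0$. Let $P=(P_1,\dots,P_n)$ be a real-polynomial vector field on $\C^n$ that is $C^{p+1}$-close to $\tilde Z$ near $\NN$. Define $G$ on $\C^{n+1}$ by
\[
G_0(z)=C_0(1-|z_0|^2)z_0,\qquad G_j(z)=z_0^{\omega_j}P_j\big(z_1\bar z_0^{\,\omega_1},\dots,z_n\bar z_0^{\,\omega_n}\big).
\]
It is odd because the $\omega_j$ are odd. Let $k$ be its degree.

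Introduce coordinates by $z_0=se^{i\vartheta}$ and $z_j=\zeta_je^{i\omega_j\vartheta}$. Then $f_0$ is the rotation $\dot\vartheta=1$. The field $G$ has no $\vartheta$-component and becomes
\[
\bar G:\qquad\dot s=C_0(1-s^2)s,\qquad\dot\zeta_j=s^{\omega_j}P_j(s^{\omega_1}\zeta_1,\dots,s^{\omega_n}\zeta_n).
\]
With $\tilde Z$ in place of $P$, the manifold $\{1\}\times\NN$ is invariant and $p$-normally attracting for this system, and it carries the flow of $Z$.

For $m\in\mathbb N$, define $\eta=\eta_m$ by $\eta^{k-1/2}=1/(2\pi m)$, and set
\[
f_m(z)=f_0(z)+\eta^{k+1/2}G(z/\eta).
\]
The coefficients of $f_m-f_0$ are $O(\eta^{1/2})$. So Proposition \ref{prop:jets} applies and gives $\xi_m$ and $v_m$.

\textbf{Step 2: the reduced equation.} The linear part of $v_\infty$ is $\sum_j(z_je_j+\bar z_j\bar e_j)$, where $e_j$ is an eigenvector of $\mathcal L_{\xi_\infty}$ for $i\omega_j$ with $h(e_j)=1$. Hence the projection of $v_m(z)$ to the centre subspace is a diffeomorphism near $z=0$, uniformly in $m$. This defines a chart $z$ on $W_{\xi_m}^c$.

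By Proposition \ref{prop:jets} (i), $v_m$ solves the invariance equation up to order $k$. By the uniqueness in (CM), it parametrizes $W_{\xi_m}^c$ up to order $k$. So the reduced vector field in this chart has $k$-jet $f_m$, and it is bounded in $C^{k+p+1}$ uniformly in $m$. After the substitution $z\to\eta z$, it becomes
\[
f_0+\eta^{k-1/2}G+O(\eta^k)\qquad\text{in $C^p$ on bounded sets.}
\]
Near $\{1\}\times\NN$ we thus have $\dot\vartheta=1+o(1)$ and
\[
\frac{\d(s,\zeta)}{\d\vartheta}=\frac1{2\pi m}\Big(\bar G(s,\zeta)+O(\eta^{1/2})\Big)\qquad\text{in }C^p .
\]
Let $F$ be the first return map to $\{\vartheta=0\}$. As $m\to\infty$, $F$ tends to the identity and $F^m$ tends to the time-one map of $\bar G$, both in $C^p$.

If $P$ is close enough to $\tilde Z$ and $m$ is large, (NH) gives an attracting invariant manifold $\mathcal C$ of $F^m$, which is $C^p$-close to $\{1\}\times\NN$. Its parametrization $\Theta$ as a graph over $\NN$ satisfies the estimate in Theorem \ref{thm:main} (ii). The sets $F^{\pm1}(\mathcal C)$ are $F^m$-invariant and close to $\mathcal C$, so $F(\mathcal C)=\mathcal C$ by maximality.

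Let $\MM_m$ be the union of the orbits through $\mathcal C$. It is the mapping torus of a diffeomorphism close to the identity, so it is diffeomorphic to $\NN\times S^1$. It has size $O(\eta)$ in $\HH$. It is asymptotically stable in $W_{\xi_m}^c$, and hence in $W_{\xi_m}^{cs}$.

\textbf{Step 3: positivity.} Let $v(t)$, $t\in\R$, be an orbit in $\MM_m$, and put $h_t=h(v(t))$. If $\sup|h_t|$ is small, the energy estimate and \eqref{eq:poinc} show that
\begin{equation}\label{eq:contract}
\dot w=-Aw+h_tBw\quad\Longrightarrow\quad\|w(t)\|\le e^{-(t-t_0)/C}\|w(t_0)\|\qquad(w\in\HH).
\end{equation}
Thus $1+v(t)$ is the limit, as $t_0\to-\infty$, of the solutions of the linear Fokker-Planck equation with field $h_t$ that start from the density $1$ at time $t_0$. These are probability densities, and so is their limit.
\end{proof}

\subsection{Invariant measures and escaping solutions}\label{sec:escape}
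If $h_t$ in \eqref{eq:Y} is frozen at a constant $c$, the invariant law is $\mu_c=(1+v_c)\nu\propto e^{c\Sigma}\nu$. These laws increase with $c$ in the stochastic order. The invariant measures of \eqref{eq:Y} correspond to the fixed points of the odd function
\[
\Psi(c)=h(v_c),\qquad\text{for which}\qquad\Psi'(c)=gr\operatorname{Cov}_{\mu_c}(y,\Sigma).
\]

\begin{lemma}\label{lem:eq}
If $g<0$, the only fixed point of $\Psi$ is $0$. If $g>1$, then $\Psi'(0)>1$ and there are exactly three fixed points $0,\pm c_+$. Moreover, $\Psi(c)>c$ on $(0,c_+)$ and $\Psi(c)<c$ on $(c_+,\infty)$.
\end{lemma}

\begin{proof}
If $g<0$, then $\Psi$ is decreasing. Let $g>1$. By \eqref{eq:ident} and Proposition \ref{prop:jets} (iii),
\[
\Psi'(0)=h(\Sigma)=1+(g-1)\Delta_\xi(0)>1 .
\]
The cubic drift gives $\Psi(c)=o(c)$ as $c\to\infty$, so there is a positive fixed point. By (F2) and Lemma \ref{lem:coeff}, there are at most three fixed points in total.
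\end{proof}

For the rest of this subsection let $g>1$, and write $\nu_\pm=\mu_{\pm c_+}$. Let $e$ be the unstable eigenvector of $\mathcal L_\xi$, with eigenvalue $\lambda_+$. We have $h(e)\ne0$, since otherwise $-Ae=\lambda_+e$. We normalize $e$ by $h(e)=1$.

\begin{lemma}\label{lem:escape}
There is $\rho_1>0$ such that the following holds for all $\xi$ near $\xi_\infty$. Let $v^*$ solve \eqref{eq:v} with $\sup_{t\ge0}\|v^*(t)\|\le\rho_1$. Suppose $v(0)=v^*(0)+\alpha_0e$ with $0<\pm\alpha_0\le\rho_1$, and $1+v(0)\ge0$. Then $(1+v(t))\nu\to\nu_\pm$ in $\WW_2$.
\end{lemma}

\begin{proof}
We treat $\alpha_0>0$; the other case is symmetric. Constants are uniform in $\xi$.

\textbf{Step 1: the mean stays positive for a while.} Write $v-v^*=\alpha(t)e+w(t)$, with $w$ in the spectral complement of $e$, so that $w(0)=0$. While both solutions lie in a ball of radius $\rho$, the variation of constants formula gives
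\[
|\dot\alpha-\lambda_+\alpha|\le C\rho\|v-v^*\|,\qquad
\|w(t)\|\le C\rho\int_0^t\frac{e^{\lambda_+(t-s)/4}}{\sqrt{t-s}}\|(v-v^*)(s)\|\d s .
\]
Fix $\rho$ small. By a continuity argument, as long as the solutions stay in this ball,
\[
\tfrac12\lambda_+\alpha\le\dot\alpha\le2\lambda_+\alpha,\qquad\|w\|\le C\rho\alpha,\qquad h(v-v^*)\ge\alpha/2 .
\]
Put $c=(1+\|h\|)\rho_1$, so that $|h(v^*)|\le c$ and $\alpha_0\le c$. Let $t_0$ be the time at which $\alpha=4c$. Given any $T_0$, we can take $\rho_1$ so small that $v$ stays in the ball until time $t_0+T_0$. Then
\[
\|v(t_0)\|\le Cc,\qquad h(v(t))\ge c\ \text{ on }[t_0,t_0+T_0].
\]

\textbf{Step 2: the mean stays positive forever.} Let $\underline v$ solve the equation with the field frozen at $c$, starting from $\underline v(t_0)=v(t_0)$. Since $\|v_c\|\le Cc$, the estimate \eqref{eq:contract} gives
\[
|h(\underline v(t))-\Psi(c)|\le Cc\,e^{-(t-t_0)/C}.
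\]
By Lemma \ref{lem:eq}, $\Psi(c)\ge(1+1/C)c$ for small $c$. So we can choose $T_0$, independently of $c$, such that $h(\underline v(t))>c$ for all $t\ge t_0+T_0$. By (F3), $h(v(t))\ge h(\underline v(t))$ as long as $h(v)\ge c$ on $[t_0,t]$. Hence $h(v(t))\ge c$ for all $t\ge t_0$.

\textbf{Step 3: convergence.} Let $\underline h\ge c$ and $\overline h$ be the lower and upper limits of $h(v(t))$. They are finite by (F1). We compare with the fields frozen slightly below $\underline h$ and slightly above $\overline h$. By (F3), every limit point of the law lies in the order interval $[\mu_{\underline h},\mu_{\overline h}]$. Thus $\underline h\ge\Psi(\underline h)$ and $\overline h\le\Psi(\overline h)$. Lemma \ref{lem:eq} forces $\underline h=\overline h=c_+$, so the only limit point is $\nu_+$. The orbit is relatively compact, so it converges.
\end{proof}

\subsection{Proof of Main Theorems}\label{sec:proofs}
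\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rep}]
Take $r$ so large that Lemma \ref{lem:coeff} applies. Let $\xi=\xi_m$ and $\MM=\MM_m$ with $m$ large, and define $V,\sigma$ by \eqref{eq:Vsigma}. The rescaling of space and time does not affect the assertions. In both theorems, (i) follows from Lemma \ref{lem:eq} and (ii) from Proposition \ref{prop:M}. If $g<0$, then $W_\xi^{cs}$ is a full neighbourhood of $\MM$, which proves Theorem \ref{thm:rep} (iii).

Let $g>1$. The manifold $\MM$ is small and asymptotically stable in $W_\xi^{cs}$. So it has a relatively open neighbourhood $\mathcal S$ in $W_\xi^{cs}$ whose orbits stay in the ball of radius $\rho_1$ and converge to $\MM$. Put
\[
U_\pm=\{v^*+\alpha e:\ v^*\in\mathcal S,\ 0<\pm\alpha<\rho_1\}.
\]
These sets are open and disjoint, because $W_\xi^{cs}$ is a graph in the direction of $e$. Lemma \ref{lem:escape} gives Theorem \ref{thm:main} (iii).

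For (iv), note that $w\mapsto h((\lambda_++A)^{-1}w)$ is a left eigenvector of $\mathcal L_\xi$ for $\lambda_+$, so its kernel is the spectral complement of $e$. Its value at $\Sigma=\frac{\d}{\d c}v_c\big|_{c=0}$ is
\[
\frac{h(\Sigma)-h((\lambda_++A)^{-1}A\Sigma)}{\lambda_+}=\frac{\Psi'(0)-1}{\lambda_+}\ne0 .
\]
We can therefore fix a small $c>0$ such that $v_c$ and $v_{-c}$ lie on opposite sides of that complement, uniformly for $\xi$ near $\xi_\infty$. For large $m$, each $v\in\MM$ is close to $0$, and the tangent hyperplane of $\mathcal S$ at $v$ is close to the complement. So, for small $t>0$, one of the two points $(1-t)v+tv_{\pm c}$ lies in $U_+$ and the other in $U_-$. Both correspond to probability measures, and they tend to $v$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The compact invariant set $\MM$ lies in the global attractor and has dimension $\dim\NN+1$, which gives (ii). It contains no invariant measure, and a continuous function attains its minimum on it, which gives (iii).

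For (i), let $Z$ generate an Anosov flow. Every diffeomorphism $C^1$-close to $\phi_Z$ has a uniformly expanding invariant foliation \cite{HPS}, and hence has positive topological entropy. So $F^m$ has positive entropy, and so do $F$ and the flow on $\MM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contrast}]
Put $D=\sigma^2/2$. Define $\EE,A,\Sigma$ from $\nu$ and $D$ as in Section \ref{sec:jets}, working modulo constants. The proof of \eqref{eq:poinc} applies under Assumption \ref{asp}. So $A$ is positive and self-adjoint for the Hilbert norm $\|\varphi\|_\EE=\EE(\varphi,\varphi)^{1/2}$. The linearization is $-A+\theta\langle x,\cdot\rangle A\Sigma$, and its eigenvalues with $\Re\lambda\ge0$ are the roots of
\begin{equation}\label{eq:char}
\theta\,\EE\big(x,(\lambda+A)^{-1}\Sigma\big)=1 .
\end{equation}
By the comparison principle, $(t+A)^{-1}$ preserves increasing functions for $t\ge0$. Hence $\EE(x,(t+A)^{-2}\Sigma)>0$. So \eqref{eq:char} has at most one root in $[0,\infty)$, and that root is simple.

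Suppose $\lambda$ is a non-real root with $\Re\lambda\ge0$, and put $Q=|\lambda+A|^{-1}$. Taking imaginary parts in \eqref{eq:char} gives $\EE(Qx,Q\Sigma)=0$. Let $D_0=(\sup D+\inf D)/2$, and write $x=D_0(\Sigma+\psi)$. Then
\[
|\psi'|\le\epsilon_0\Sigma',\qquad\epsilon_0=\frac{\sup D-\inf D}{\sup D+\inf D}<\frac1{\sqrt2}.
\]
The functions $\epsilon_0\Sigma\pm\psi$ are increasing, and so are their images under $Q_0=(|\lambda|+A)^{-1}$. Therefore $\|Q_0\psi\|_\EE\le\epsilon_0\|Q_0\Sigma\|_\EE$. For $a\ge0$ we have $(|\lambda|+a)/\sqrt2\le|\lambda+a|\le|\lambda|+a$. It follows that
\[
\|Q\psi\|_\EE\le\sqrt2\,\|Q_0\psi\|_\EE\le\sqrt2\,\epsilon_0\|Q_0\Sigma\|_\EE\le\sqrt2\,\epsilon_0\|Q\Sigma\|_\EE .
\]
Thus $\EE(Qx,Q\Sigma)\ge D_0(1-\sqrt2\epsilon_0)\|Q\Sigma\|_\EE^2>0$, a contradiction.
\end{proof}

Theorem \ref{thm:contrast} concerns only the neighbourhood of an invariant measure. It does not exclude oscillations of large amplitude, which leaves the following problem.

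\begin{center}\textbf{Question.}\end{center}
Does \eqref{eq:gm} admit non-convergent solutions, for suitable potentials, when $\sup\sigma/\inf\sigma$ is arbitrarily close to $1$?

\begin{thebibliography}{99}\small
\bibitem{CLL} S.-N. Chow, X.-B. Lin and K. Lu, Smooth invariant foliations in infinite dimensional spaces, J. Differential Equations 94 (1991).
\bibitem{Cor} Q. Cormier, On the stability of the invariant probability measures of McKean-Vlasov equations, arXiv:2201.11612.
\bibitem{CTV} Q. Cormier, E. Tanr\'e and R. Veltz, Hopf bifurcation in a mean-field model of spiking neurons, Electron. J. Probab. 26 (2021).
\bibitem{DP} E. N. Dancer and P. Pol\'a\v cik, Realization of vector fields and dynamics of spatially homogeneous parabolic equations, Mem. Amer. Math. Soc. 140 (1999), no. 668.
\bibitem{Daw} D. A. Dawson, Critical dynamics and fluctuations for a mean-field model of cooperative behavior, J. Stat. Phys. 31 (1983).
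\bibitem{FZ} X. Fan and S.-Q. Zhang, Local convergence for McKean-Vlasov SDEs in negative Sobolev spaces and $L^p$-Wasserstein spaces, arXiv:2612.32350.
\bibitem{FM} T. Faria and L. T. Magalh\~aes, Realisation of ordinary differential equations by retarded functional differential equations in neighbourhoods of equilibrium points, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995).
\bibitem{FP} B. Fiedler and P. Pol\'a\v cik, Complicated dynamics of scalar reaction diffusion equations with a nonlocal term, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{Fus} G. Fusco, A system of ODEs which has the same attractor as a scalar parabolic PDE, J. Differential Equations 69 (1987).
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, Inequalities, 2nd ed., Cambridge University Press, 1952.
\bibitem{Hen} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
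\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{LQYZ} C. Liu, B. Qu, J. Yao and Y. Zhi, Unstable invariant measures and connecting orbits of cooperative McKean-Vlasov SDEs, preprint, 2024.
\bibitem{LP} E. Lu\c con and C. Poquet, Periodicity and longtime diffusion for mean field systems in $\R^d$, arXiv:2107.02473.
\bibitem{Mac} N. MacDonald, Time Lags in Biological Models, Springer, 1978.
\bibitem{McK} H. P. McKean, A class of Markov processes associated with nonlinear parabolic equations, Proc. Natl. Acad. Sci. USA 56 (1966).
\bibitem{MR} P. Monmarch\'e and J. Reygner, Local convergence rates for Wasserstein gradient flows and McKean-Vlasov equations with multiple stationary solutions, Probab. Theory Related Fields (2025).
\bibitem{Pol} P. Pol\'a\v cik, Imbedding of any vector field in a scalar semilinear parabolic equation, Proc. Amer. Math. Soc. 115 (1992).
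\bibitem{QYZ} B. Qu, J. Yao and Y. Zhi, Global dynamics of granular media equations via stochastic order, arXiv:2411.01364.
\bibitem{Sch} M. Scheutzow, Some examples of nonlinear diffusion processes having a time-periodic law, Ann. Probab. 13 (1985).
\bibitem{Sma} S. Smale, On the differential equations of species in competition, J. Math. Biol. 3 (1976).
\bibitem{Tre} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, Electron. J. Probab. 21 (2016).
\bibitem{Tug13} J. Tugaut, Convergence to the equilibria for self-stabilizing processes in double-well landscape, Ann. Probab. 41 (2013).
\bibitem{Tug14} J. Tugaut, Phase transitions of McKean-Vlasov processes in double-wells landscape, Stochastics 86 (2014).
\bibitem{VI} A. Vanderbauwhede and G. Iooss, Center manifold theory in infinite dimensions, Dynamics Reported (N.S.) 1, Springer, 1992.
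\bibitem{Wang} F.-Y. Wang, Distribution dependent SDEs for Landau type equations, Stochastic Process. Appl. 128 (2018).
\end{thebibliography}
\end{document}
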